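\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cora}{Corollary A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Normal families and local asymptotics for Hitchin's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Montel theorem for Hitchin's equations. Any sequence of harmonic bundles on any Riemann surface sub-converges to a decoupled solution wherever the differences of the eigenvalues of the Higgs fields form a normal family. Near every other point, there are solutions with the same eigenvalues whose curvature blows up. This extends the theorem of Sagman and Smillie on rays. We also remove the upper bound on the eigenvalues from the local estimates of Mochizuki and of Sagman and Smillie, and we find the optimal rate of decay and the optimal leading constant in these estimates.
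\end{abstract}
\maketitle

\section{Introduction}
Fix a Riemann surface $S$, not necessarily compact, and denote its canonical bundle by $\mathcal K$. A harmonic bundle $(E,\phi,h)$ of rank $n$ on $S$ consists of a holomorphic vector bundle $E$, a holomorphic Higgs field $\phi\in H^0(S,\End(E)\otimes\mathcal K)$, and a Hermitian metric $h$ whose Chern curvature satisfies Hitchin's equations \cite{Hi},
\begin{equation}\label{hitchin}
F(h)+[\phi,\phi^{*_h}]=0.
\end{equation}
The characteristic polynomial of $\phi$ is a point of the Hitchin base $\bigoplus_{j=1}^nH^0(S,\mathcal K^j)$. By Simpson's main estimate \cite{S}, solutions with bounded characteristic polynomials have locally bounded curvature. More surprisingly, the curvature also stays bounded, away from a discrete set, along a ray $R\phi$ with $R\to\infty$, and the equations decouple in the limit. This was discovered in rank $2$ by Mazzeo-Swoboda-Weiss-Witt \cite{MSWW}, proved for generically regular semisimple $\phi$ by Mochizuki \cite{Mo}, and proved for all $\phi$ by Sagman-Smillie \cite{SS}.

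Along a ray, all the non-zero differences of eigenvalues grow at one rate. In a general sequence they can grow at many rates, and on an open surface these rates can change from point to point. In this paper we determine exactly which sequences in the Hitchin base force local compactness and decoupling.

\subsection{Conventions}
We write $D(x,r)\subset\C$ for the disk of radius $r$ about $x$, and set $D(r)=D(0,r)$ and $\square=\partial_z\partial_{\bar z}$. On a disk we write $\phi=f\,dz$, so that pulling back by $z\mapsto x+rz$ multiplies $f$ by $r$. Adjoints, the Hilbert-Schmidt norm $|\cdot|$, and the operator norm $\|\cdot\|$ all refer to $h$, and $|F(h)|=|[f,f^*]|$. Positive constants $C$ and $c$ may change from line to line. Unless we say otherwise, they depend only on the rank.

\subsection{Previous results on local asymptotics}
As in \cite{SS}, the critical set $B$ of $\phi$ is the set of points at which the number of distinct eigenvalues drops. Off $B$ there is a holomorphic Jordan-Chevalley decomposition $\phi=\phi_\sss+\phi_\nil$, and locally there are projections $\pi_a$ onto the generalized eigenspaces. We write $\mathrm{Gap}(\phi)$ for the least distance between distinct eigenvalues of $f$.

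\begin{thm}[\cite{Mo}, and Theorems B and C in \cite{SS}]\label{old}
Let $(E,\phi,h)$ be a harmonic bundle on $D(1)$ with empty critical set and $\mathrm{Gap}(\phi)\ge d\ge1$, and assume that the eigenvalues of $f$ have modulus at most $Ad$. For $r<1$ there are $C$ and $c$, depending on $n$, $r$, and $A$, such that on $D(r)$,
\[
|\pi_a-\pi_a^*|\le Ce^{-cd},\qquad |f_\nil|\le C,\qquad |\nabla\pi_a|\le Ce^{-cd}.
\]
\end{thm}

The first estimate is Mochizuki's. The other two are due to Sagman and Smillie, who deduce their main theorem from them.

\begin{thm}[Theorem A and Corollary A in \cite{SS}]\label{oldA}
Let $R_k\to\infty$ and let $h_k$ be harmonic metrics for $(E,R_k\phi)$ on $S$. Then on $S-B$ the triples $(\dbar_E,R_k\phi_\nil,h_k)$ sub-converge, up to gauge, to the pushforward of a nilpotent harmonic bundle on the spectral cover.
\end{thm}

On closed surfaces, the limits along certain rays are identified in \cite{MSWW,Mo,Fre,MSz}. Sequences other than rays have been studied on closed manifolds by Taubes \cite{T}, He \cite{He}, and He-Mazzeo-Na-Wentworth \cite{HMNW}. There one divides the Higgs fields by constants and obtains non-zero limiting spectral data, which need not be possible on an open surface. Eigenvalues of several sizes also occur near a pole of a fixed wild harmonic bundle, see \cite[Chapter 7]{MoW}.

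\subsection{Asymptotics of arbitrary sequences}
Let $P_k$ be a sequence in the Hitchin base. In a chart, list the distances between the $n$ roots of $P_k(z)$, with multiplicity, as
$\delta_{k,1}(z)\le\dots\le\delta_{k,\binom n2}(z)$.

\begin{defn}
The sequence $P_k$ is \emph{normal} at $p$ if $p$ has a coordinate neighbourhood $U$ with the following property. Every subsequence has a further subsequence along which, for each $j$, the functions $\delta_{k,j}$ either are locally uniformly bounded on $U$ or tend to infinity locally uniformly on $U$. We denote by $\Omega$ the open set of points at which $P_k$ is normal.
\end{defn}

When the roots are single-valued, this says that their differences form a normal family in the sense of Montel.

\begin{thma}[Asymptotic decoupling]
Let $S$ be any Riemann surface and $P_k$ any sequence in its Hitchin base.
\begin{enumerate}
\item Let $(E_k,\phi_k,h_k)$ be any harmonic bundles with characteristic polynomials $P_k$. After passing to a subsequence, there exist
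\begin{itemize}
\item a finite unbranched covering $\varpi:\hat\Omega\to\Omega$ and a harmonic bundle $\hat E$ on $\hat\Omega$ with traceless Higgs field, whose pushforward we call $(E_\infty,\psi_\infty,h_\infty)$,
\item open sets $\Omega_k$ exhausting $\Omega$, holomorphic $1$-forms $\lambda_k$ on $\varpi^{-1}(\Omega_k)$, and smooth isomorphisms $g_k:E_\infty\to E_k$ over $\Omega_k$,
\end{itemize}
such that in $C^\infty_{\mathrm{loc}}(\Omega)$,
\[
(g_k^*\dbar_{E_k},\ g_k^*\phi_k-\varpi_*\lambda_k,\ g_k^*h_k)\longrightarrow(\dbar_{E_\infty},\psi_\infty,h_\infty).
\]
Both $g_k^*\dbar_{E_k}$ and $g_k^*\phi_k$ are pushed forward from $\hat E$, and the differences between the values of $\lambda_k$ on distinct sheets tend to infinity locally uniformly.
\item If $p\notin\Omega$, then there are a disk $U$ about $p$ and, along a subsequence, harmonic bundles $(E_k,\phi_k,h_k)$ on $U$ with characteristic polynomials $P_k|_U$ and points $z_k\to p$, such that $|F(h_k)|(z_k)\to\infty$.
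\end{enumerate}
\end{thma}

\begin{cora}
The sequence $P_k$ is normal on $S$ if and only if, on every open set $U\subset S$, the harmonic bundles with characteristic polynomial among the $P_k|_U$ have locally uniformly bounded curvature.
\end{cora}

For a ray, $\Omega=S-B$, the covering $\hat\Omega$ is the spectral cover, and $g_k^*\phi_k-\varpi_*\lambda_k=g_k^*(R_k\phi_\nil)$, so we recover Theorem \ref{oldA}. Here are some other examples on $\C$.
\begin{itemize}
\item The sequence $\xi(\xi-k)(\xi-e^k)$ is normal everywhere, although the constant $A$ of Theorem \ref{old} tends to infinity.
\item The sequence $(\xi^2-z)(\xi-k)$ is normal everywhere, including at the critical point $0$. The limit $\psi_\infty$ is not nilpotent.
\item The sequence $\xi^2-e^{kz}$ has no critical points, but it is not normal at any point of the imaginary axis.
\item If $g$ is a polynomial of degree at least $2$ and $P_k=\xi^2-g^{\circ k}(z)$, then $\Omega$ is the Fatou set of $g$.
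\end{itemize}

\begin{remark}
Part (2) is a local statement, as is normality. In rank $2$ on a hyperbolic surface, the solutions in (2) can be taken on all of $S$ (Proposition \ref{ranktwo}). We do not know whether this is possible in higher rank.
\end{remark}

\subsection{Sharp local estimates}
Part (1) of Theorem A rests on an orthogonality estimate whose only hypothesis is a gap between two parts of the spectrum. Within each part, the eigenvalues may collide, ramify, and be arbitrarily large.

\begin{thmb}
Let $(E,\phi,h)$ be a harmonic bundle on $D(1)$, and let $E=E_1\oplus E_2$ be a $\phi$-invariant holomorphic splitting, with projection $\pi$ onto $E_1$. Suppose that at every point the eigenvalues of $f|_{E_1}$ are at distance at least $d>0$ from those of $f|_{E_2}$. Then, with $\ell=d(1-|z|)$ and $C=C(n)$,
\[
|\pi-\pi^*|(z)\le C(1+\ell^{-C})\,e^{-2\ell+C\sqrt\ell}.
\]
\end{thmb}

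The rate $2$ is optimal: in rank $2$ there is a solution with $|\pi-\pi^*|=\sqrt2/\sinh 2\ell$ on the radius $[0,1)$. The other two estimates of Theorem \ref{old} also hold without $A$, and in a sharp form.

\begin{thmc}
Let $(E,\phi,h)$ be a harmonic bundle on $D(1)$ with empty critical set and $\mathrm{Gap}(\phi)\ge d\ge1$.
\begin{enumerate}
\item Let $m_1,m_2,\dots$ be the sizes of the Jordan blocks of $f$ at a generic point, and put $\kappa=\frac16\sum_j m_j(m_j^2-1)$. There is $C=C(n)$ such that, wherever $\ell=d(1-|z|)\ge1$,
\[
|f_\nil|(z)\le\Big(1+\frac C\ell\Big)\frac{\sqrt\kappa}{1-|z|^2}.
\]
\item For $r<1$ and $c<2(1-r)$, there is $C=C(n,r,c)$ such that $|\nabla\pi_a|\le Ce^{-cd}$ on $D(r)$.
\end{enumerate}
Neither the constant $\sqrt\kappa$ nor the range of $c$ can be improved.
\end{thmc}

For nilpotent Higgs fields, the constant $\kappa$ was found by Li \cite{Li}.

\subsection{Outline of paper}
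Sections 2 and 3 contain the linear algebra and the standard facts about harmonic bundles that we need. In section 4 we prove Theorem B. The proof of Theorem \ref{old} starts from a bound on $|f|$, which we do not have. We instead apply the Ahlfors lemma to a function built from the graph of $\operatorname{ad}f$. In section 5 we deduce curvature bounds and Theorem C, and in section 6 we prove part (1) of Theorem A. Part (2) is proved in section 7, where we use iterated Hecke modifications to show that a curvature bound forces spectral projections to extend to disks of a definite size.

\section{Linear algebraic preliminaries}
In this section, all operators act on an $N$-dimensional Hermitian vector space, and constants depend only on $N$.

\subsection{The Schur decomposition}
In a suitable orthonormal basis, any $f$ is the sum of a diagonal matrix and a strictly upper triangular matrix $f_u$, and $|f_u|^2\le C|[f,f^*]|$ (see \cite[page 729]{S} or \cite[section 2.1]{SS}). Hence, if $\varrho(f)$ is the spectral radius,
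\begin{equation}\label{schur}
\|f\|\le\varrho(f)+C|[f,f^*]|^{1/2}.
\end{equation}

\begin{lem}\label{projbound}
Suppose that the spectrum of $f$ is divided into two sets at distance at least $1$. Then the spectral projection $\pi$ for the first set satisfies $|\pi|\le C(1+|[f,f^*]|)^N$.
\end{lem}
\begin{proof}
Integrate the resolvent over the boundary of the union of the disks of radius $1/2$ about the points of the first set. This contour stays at distance $1/2$ from the spectrum, and the Neumann series of the resolvent in $f_u$ has at most $N$ terms.
\end{proof}

We also use the following inequality \cite[Proposition 2.3]{Li}, which comes from work of Ness and Schmid-Vilonen. If $f\ne0$ is nilpotent with Jordan blocks of sizes $m_j$, and $\kappa=\frac16\sum_j m_j(m_j^2-1)$, then
\begin{equation}\label{ness}
|[f,f^*]|^2\ge\frac2\kappa|f|^4.
\end{equation}

\subsection{A bound for the inverse}
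For an operator $L$, set
\[
\eta(L)=\big|(1+L^*L)^{-1/2}\,[L^*,L]\,(1+LL^*)^{-1/2}\big|.
\]
The next lemma requires no upper bound on $L$.

\begin{lem}\label{inverse}
If all eigenvalues of $L$ have modulus at least $1$, then $\|L^{-1}\|\le C(1+\eta(L))^{N^2}$.
\end{lem}
\begin{proof}
Choose an orthonormal basis in which $L=U\diag(\sigma_1,\dots,\sigma_N)$, with $U$ unitary and $\sigma_1\ge\dots\ge\sigma_N>0$. We may assume $\sigma_N\le1$. Put $y_j=(1+\sigma_j^2)^{1/2}$ and $Y=\diag(y_j)$. Since $1+L^*L=Y^2$ and $1+LL^*=UY^2U^*$, we have $\eta=\eta(L)=|YUY^{-1}-Y^{-1}UY|$. Therefore
\begin{equation}\label{entries}
|U_{ij}|\le(1+\eta)\,y_i/y_j\qquad\text{for } j<i.
\end{equation}
Put $\tau=2^{N+2}(1+\eta)$. Let $k$ be the largest index with $y_k\ge\tau y_{k+1}$, and let $k=0$ if there is none. Then $y_{k+1}\le\sqrt2\,\tau^N$. We claim that
\begin{equation}\label{minor}
|\tr\wedge^kL|\ge\tfrac14\,\sigma_1\cdots\sigma_k.
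\end{equation}
This is trivial for $k=0$. For $k>0$, expand in principal minors:
\[
\tr\wedge^kL=\sum_{|I|=k}\det(U_{II})\prod_{i\in I}\sigma_i.
\]
By \eqref{entries}, $|U_{ij}|\le2^{-N-2}$ for $j\le k<i$. As $U$ is unitary, for $I=\{1,\dots,k\}$ we get $|\det U_{II}|^2\ge1-N^24^{-N-2}\ge1/4$. Since $\sigma_{k+1}/\sigma_k\le y_{k+1}/y_k\le1/\tau$, each of the other terms has modulus at most $\sigma_1\cdots\sigma_k/\tau$, and there are fewer than $2^N$ of them. This proves \eqref{minor}.

On the other hand, the hypothesis on the eigenvalues gives $|\tr\wedge^kL|\le2^N|\det L|=2^N\sigma_1\cdots\sigma_N$. Thus $\sigma_{k+1}\cdots\sigma_N\ge2^{-N-2}$, and $\sigma_N^{-1}\le2^{N+2}y_{k+1}^N\le C\tau^{N^2}$.
\end{proof}

\section{Harmonic bundles}
\subsection{Differential inequalities}
Direct sums, duals, and tensor, symmetric, and exterior products of harmonic bundles are harmonic, and $\det h$ is flat. Let $(E,f\,dz,h)$ be a harmonic bundle on a disk. For a holomorphic section $s$, equation \eqref{hitchin} gives $\nabla_{\bar z}\nabla_zs=[f,f^*]s$, and hence
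\begin{equation}\label{bochner}
\square|s|^2=|\nabla_zs|^2+|f^*s|^2-|fs|^2,\qquad \square\log|s|^2\ge\frac{|f^*s|^2-|fs|^2}{|s|^2}.
\end{equation}
In particular, a holomorphic endomorphism $s$ commuting with $f$ satisfies Simpson's inequalities
\begin{equation}\label{simpson}
\square|s|^2\ge|[s,f^*]|^2,\qquad\square\log|s|^2\ge|[s,f^*]|^2/|s|^2.
\end{equation}
Let $V\subset E$ be a holomorphic sub-bundle with orthogonal projection $\Pi$, and let $e_V$ be a holomorphic frame of $\det V$. Applying \eqref{bochner} to $e_V$ gives
\begin{equation}\label{subbundle}
\square\log|e_V|^2\ge\tr(\Pi[f,f^*])=|\Pi f(1-\Pi)|^2-|(1-\Pi)f\Pi|^2.
\end{equation}
The last term vanishes when $V$ is $f$-invariant.

\begin{lem}\label{opnorm}
If $T$ is a holomorphic map between harmonic bundles that intertwines the Higgs fields, then $\|T\|$ is subharmonic.
\end{lem}
\begin{proof}
By \eqref{bochner}, $\log|\mathrm{Sym}^mT|$ is subharmonic, and hence so is $|\mathrm{Sym}^mT|^{1/m}$. These functions converge to $\|T\|$ locally uniformly, because $\|\mathrm{Sym}^mT\|=\|T\|^m$ and the ranks of the symmetric powers grow polynomially.
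\end{proof}

\begin{lem}[Ahlfors]\label{ahlfors}
Let $u:D(r)\to[-\infty,\infty)$ be continuous, and suppose that where it is finite it is smooth and satisfies $\square u\ge c_1e^{u}-C_1$, with $c_1,C_1>0$. Then $e^{u(0)}\le(C_1+2r^{-2})/c_1$.
\end{lem}
\begin{proof}
By a limiting argument we may assume that $u$ is bounded above. At a maximum point of $u+2\log(r^2-|z|^2)$ we have $c_1e^u-C_1\le2r^2(r^2-|z|^2)^{-2}$. So $c_1e^u(r^2-|z|^2)^2\le C_1r^4+2r^2$ at that point, and hence also at $0$.
\end{proof}

\subsection{The Dirichlet problem and bounded frames}
\begin{thm}[Donaldson \cite{D}, see also {\cite[Proposition 2.1]{LM}}]\label{dirichlet}
Let $(E,\phi)$ be a Higgs bundle defined near a closed disk. Every smooth Hermitian metric on $E$ over the boundary circle extends to a unique harmonic metric over the closed disk.
\end{thm}

The following lemma is standard (compare \cite[section 5.1]{SS}).

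\begin{lem}\label{frames}
Let $(E,\phi,h)$ be a harmonic bundle on $D(r)$ with $|F(h)|\le K$. On $D(r/2)$ there is a holomorphic frame in which the matrix $H$ of $h$ and its inverse are bounded in $C^{1,1/2}$ by $C(n,K,r)$.
\end{lem}
\begin{proof}
Apply Theorem \ref{dirichlet} with zero Higgs field on $D(3r/4)$, with boundary values $h$. A parallel unitary frame $(s_i)$ for the resulting flat metric is holomorphic, and it is $h$-unitary on the boundary. By \eqref{bochner}, $\square\log|s_i|^2\ge-K$, and the same holds for the dual frame. The maximum principle bounds $H$ and $H^{-1}$. Integrating $\square|s_i|^2\ge|\nabla_zs_i|^2-C$ against a cutoff function gives an interior $L^2$ bound for $\theta=H^{-1}\partial_zH$. Since $\partial_{\bar z}\theta$ is bounded, elliptic regularity bounds $\theta$ in $C^{0,1/2}(D(r/2))$, and the lemma follows.
\end{proof}

\section{Asymptotic orthogonality}
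In this section we prove Theorem B. Throughout, $E=E_1\oplus E_2$ is a splitting as in the theorem, with both summands non-zero. We rescale so that $d=1$, and we let the radius of the disk vary. In the orthogonal splitting $E=E_1\oplus E_1^\perp$, write
\[
f=\begin{pmatrix}f_1&b\\0&f_2\end{pmatrix},\qquad
\pi=\begin{pmatrix}1&\beta\\0&0\end{pmatrix},\qquad
X=\pi-\pi^*=\begin{pmatrix}0&\beta\\-\beta^*&0\end{pmatrix}.
\]
Let $\mathbf f=\operatorname{ad}f$ be the Higgs field of $\End(E)$. The upper right corner $W=\Hom(E/E_1,E_1)$ is an $\mathbf f$-invariant holomorphic sub-bundle of $\End(E)$. Set $L=\mathbf f|_W$, so that $Lw=f_1w-wf_2$. The eigenvalues of $L$ have modulus at least $1$, and $[f,\pi]=0$ says that $L\beta=b$. The off-diagonal blocks of $[f,X]$ are $L\beta$ and $(L^*\beta)^*$. Therefore
\begin{equation}\label{mass}
|[\pi,f^*]|=|[f,X]|\ge\|L^{-1}\|^{-1}|X|.
\end{equation}

\subsection{The graph estimate}
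\begin{prop}\label{graph}
If the harmonic bundle is defined on $D(t)$, then $|\pi|+\|L^{-1}\|\le C(1+t^{-C})$ at the origin.
\end{prop}
\begin{proof}
Consider
\[
u=\log\det\big(1+(L^{-1})^*L^{-1}\big)+(n+1)\log\det(1+\beta^*\beta),
\]
and let $\Gamma=\{(w,Lw):w\in W\}$. This is an invariant holomorphic sub-bundle of the harmonic bundle $\End(E)\oplus\End(E)$. Write $\equiv$ for equality modulo harmonic functions. Since $\det L$ has no zeros and $\det h$ is flat,
\begin{align*}
\log|e_\Gamma|^2&\equiv\log|e_W|^2+\log\det(1+L^*L)\\
&\equiv n\log|e_{E_1}|^2+\log\det\big(1+(L^{-1})^*L^{-1}\big).
\end{align*}
Since $E_2$ is the graph of $-\beta$ over $E_1^\perp$,
\[
\log\det(1+\beta^*\beta)=\log\frac{|e_{E_1}|^2|e_{E_2}|^2}{|e_{E_1}\wedge e_{E_2}|^2}\equiv\log|e_{E_1}|^2+\log|e_{E_2}|^2.
\]
Combining the two identities,
\begin{equation}\label{usum}
u\equiv\log|e_\Gamma|^2+\log|e_{E_1}|^2+(n+1)\log|e_{E_2}|^2.
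\end{equation}
The maps
\[
J=\begin{pmatrix}1\\L\end{pmatrix}(1+L^*L)^{-1/2},\qquad J'=\begin{pmatrix}-L^*\\1\end{pmatrix}(1+LL^*)^{-1/2}
\]
embed $W$ isometrically into $\Gamma$ and $\Gamma^\perp$ respectively, and $|J^*(\mathbf f\oplus\mathbf f)J'|=\eta(L)$. Applying \eqref{subbundle} to each term of \eqref{usum}, we obtain
\[
\square u\ge\eta(L)^2+|b|^2.
\]
On the other hand, Lemma \ref{inverse} and the equation $\beta=L^{-1}b$ bound $e^u$ by a polynomial in $\eta(L)$ and $|b|$. Hence there is $\epsilon=\epsilon(n)>0$ such that $\square u\ge ce^{\epsilon u}-1$. By Lemma \ref{ahlfors}, $e^{\epsilon u(0)}\le C(1+t^{-2})$. This suffices, since $e^u$ dominates both $\|L^{-1}\|^2$ and $|\beta|^2$.
\end{proof}

\subsection{The optimal rate}
In view of \eqref{mass}, the rate of decay is governed by $\|L^{-1}\|$, which we now estimate more precisely.

\begin{prop}\label{sharpinverse}
If the harmonic bundle is defined on $D(t)$ with $t\ge2$, then $\|L^{-1}\|\le1+Ct^{-1/2}$ at the origin.
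\end{prop}
\begin{proof}
The formula $\mathbf p(w)=\pi w(1-\pi)$ defines a holomorphic projection of $\End(E)$ onto $W$ that commutes with $\mathbf f$. The holomorphic endomorphism $G=L^{-1}\mathbf p$ of $\End(E)$ extends $L^{-1}$, has spectral radius at most $1$, and satisfies $G\mathbf f=\mathbf fG=\mathbf p$ and $G\mathbf p=\mathbf pG=G$. Hence
\[
G^*[G,\mathbf f^*]G^*=[G^*,G]+G^*G(\mathbf p^*-\mathbf p)-(\mathbf p^*-\mathbf p)GG^*.
\]
On $D(t/2)$, both $\pi$ and $G$ are bounded by Proposition \ref{graph}, and $|\mathbf p^*-\mathbf p|\le C|X|\le C|[\pi,f^*]|$ by \eqref{mass}. So by \eqref{simpson},
\[
|[G,G^*]|^2\le C\big(|[G,\mathbf f^*]|^2+|[\pi,f^*]|^2\big)\le C\,\square\big(|G|^2+|\pi|^2\big).
\]
Integrating against a cutoff function whose Laplacian is $O(t^{-2})$, we get $\int_{D(t/4)}|[G,G^*]|^2\le C$. By Lemma \ref{opnorm}, $\|G(0)\|$ is at most the average of $\|G\|$ over $D(t/4)$. By \eqref{schur} and H\"older's inequality, this average is at most $1+C(t^{-2})^{1/4}$.
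\end{proof}

\begin{proof}[Proof of Theorem B]
After rescaling $D(z,1-|z|)$, we have a harmonic bundle on $D(\ell)$ with $d=1$, and we must estimate $|X|(0)$. By Proposition \ref{graph} we may assume $\ell\ge2$.

Since $\pi$ is holomorphic and $\mathbf f\pi=0$,
\[
(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)\pi=(\mathbf f\mathbf f^*+\mathbf f^*\mathbf f)\pi.
\]
Both operators commute with taking adjoints, so $X$ satisfies the same equation. Where $X\ne0$, Kato's inequality and \eqref{mass} give
\[
\square|X|\ge\frac{|[f,X]|^2+|[f^*,X]|^2}{2|X|}=\frac{|[f,X]|^2}{|X|}\ge\|L^{-1}\|^{-2}|X|.
\]
Let $M(t)$ be the maximum of $|X|$ on $\{|z|\le\ell-t\}$. Suppose that $2\le t\le\ell/2$ and $|x|\le\ell-2t$. By Proposition \ref{sharpinverse}, $\square|X|\ge m^2|X|$ on $D(x,t)$, where $m=(1+Ct^{-1/2})^{-1}$. The Bessel function $v=I_0(2m|z-x|)$ solves $\square v=m^2v$, and $I_0(s)\ge ce^s/\sqrt{1+s}$. The maximum principle gives $|X|(x)\le M(t)/I_0(2mt)$, and so
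\[
M(2t)\le e^{-2t+C\sqrt t}M(t).
\]
Choose $j$ so that $t_0=2^{-j}\ell$ lies in $[2,4)$, and apply this inequality for $t=t_0,2t_0,\dots,\ell/2$. Summing the geometric series in the exponent, we get $M(\ell)\le e^{-2(\ell-t_0)+C\sqrt\ell}M(t_0)$. Finally, $M(t_0)\le C$ by Proposition \ref{graph}.
\end{proof}

\begin{remark}\label{example}
On $D(1)$, let $y=1-\mathrm{Re}\,z$ and $w=\log\coth(dy)$, and take
\[
f=\frac d2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad h=\diag(e^w,e^{-w}).
\]
Hitchin's equations read $\square w=\frac{d^2}2\sinh2w$, and they are satisfied. For either eigenprojection, $|X|=\sqrt2\sinh w=\sqrt2/\sinh(2dy)$. So the rate in Theorem B is optimal.
\end{remark}

\section{Boundedness of the curvature and of the nilpotent part}
The following class of Higgs fields is the local model for a normal sequence.

\begin{defn}
Let $d\ge4K>0$. A rank $n$ Higgs field $\phi=f\,dz$ on $D(1)$ belongs to $T_n(d,K)$ if there are an invariant holomorphic splitting $E=\bigoplus_{a=1}^mE_a$, with projections $\pi_a$, and holomorphic functions $\lambda_a$, such that
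\begin{enumerate}
\item $|\lambda_a-\lambda_b|\ge d$ everywhere, for $a\ne b$, and
\item writing $f=\Lambda+\psi$ with $\Lambda=\sum_a\lambda_a\pi_a$, all eigenvalues of $\psi$ have modulus at most $K$.
\end{enumerate}
We allow $m=1$, and we set $\Lambda^\dagger=\sum_a\bar\lambda_a\pi_a$.
\end{defn}

In the next two subsections, $\phi\in T_n(d,K)$, $h$ is a harmonic metric, and constants depend on $n$ and $K$.

\subsection{The curvature bound}
The differences $\lambda_a-\lambda_b$ may have very different sizes. We write $\Lambda$ so that each large coefficient multiplies a projection that is correspondingly close to orthogonal.

\begin{lem}\label{tree}
We can write $\Lambda=\lambda_1+\sum_{e=1}^{m-1}\mu_ep_e$, where each $\mu_e$ is holomorphic and each $p_e$ is a sum of some of the $\pi_a$, so that the following holds. There are numbers $t_e\ge1$ such that on $D(1/4)$, with $X_e=p_e-p_e^*$,
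\[
|\mu_e|\le d\,t_e^3,\qquad|X_e|\le C\exp(-cd\,t_e^{1/3}).
\]
\end{lem}
\begin{proof}
Take a spanning tree of least total length on the points $\lambda_a(0)\in\C$, rooted at $a=1$. For an edge $e$ joining $a$ to its child $b$, let $I_e$ consist of $b$ and its descendants. Set $\mu_e=\lambda_b-\lambda_a$, $p_e=\sum_{i\in I_e}\pi_i$, and $t_e=|\mu_e(0)|/d$. The formula for $\Lambda$ follows by telescoping. By minimality of the tree, $|\lambda_i(0)-\lambda_j(0)|\ge dt_e$ whenever $i\in I_e$ and $j\notin I_e$.

The functions $\log(|\lambda_i-\lambda_j|/d)$ are harmonic and non-negative. By Harnack's inequality, on $D(1/2)$ we have $|\mu_e|\le dt_e^3$, and $|\lambda_i-\lambda_j|\ge dt_e^{1/3}$ for $i\in I_e$ and $j\notin I_e$. On that disk, the spectra of $f$ on the image and kernel of $p_e$ are therefore at distance at least $dt_e^{1/3}-2K\ge\frac12dt_e^{1/3}$. Now apply Theorem B, in which $\ell\ge\frac18dt_e^{1/3}\ge K/2$ at points of $D(1/4)$.
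\end{proof}

Set $\mathcal E=[f,f^*]-[\psi,\psi^*]$. Since $\psi$ and the $p_e$ all commute,
\begin{equation}\label{error}
\begin{gathered}
\mathcal E=\sum_{e,e'}\mu_e\bar\mu_{e'}[p_e,p_{e'}^*]+\sum_e\big(\mu_e[X_e,\psi^*]-\bar\mu_e[\psi,X_e]\big),\\
[p_e,p_{e'}^*]=[X_e,p_{e'}^*]=-[p_e,X_{e'}].
\end{gathered}
\end{equation}
In the double sum we always use the first expression for the commutator when $t_e\ge t_{e'}$, and the second otherwise. Then every term of $\mathcal E$ contains a factor $X_e$ for which $t_e$ is largest among the indices in that term.

\begin{prop}\label{curvature}
On $D(1/8)$ we have $|\psi|+|F(h)|\le C$ and $|\Lambda^*-\Lambda^\dagger|+|\mathcal E|\le Ce^{-cd}$.
\end{prop}
\begin{proof}
We have $\Lambda^*-\Lambda^\dagger=-\sum_e\bar\mu_eX_e$, which by Lemma \ref{tree} has norm at most $Ce^{-cd}$ on $D(1/4)$. We now argue as in the proof of \cite[Theorem B]{SS}. Since $[\psi,\Lambda^\dagger]=0$,
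\begin{equation}\label{psicomm}
|[\psi,f^*]|\ge|[\psi,\psi^*]|-2|\psi|\,|\Lambda^*-\Lambda^\dagger|.
\end{equation}
By \eqref{schur}, $|[\psi,\psi^*]|\ge c|\psi|^2-C$. So \eqref{simpson} yields $\square\log|\psi|^2\ge c|\psi|^2-C$ on $D(1/4)$, and Lemma \ref{ahlfors} bounds $\psi$ on $D(1/8)$. The estimate for $\mathcal E$ now follows from \eqref{error} and Lemma \ref{tree}. Finally, $|F(h)|\le2|\psi|^2+|\mathcal E|$.
\end{proof}

\subsection{Higher order estimates}
\begin{prop}\label{higher}
There are $r_0=r_0(n,K)>0$ and a holomorphic frame of $E$ on $D(r_0)$, made up of frames of the $E_a$, in which $H$, $H^{-1}$, and $\psi$ are bounded in $C^j$ by $C(n,K,j)$ for every $j$.
\end{prop}
\begin{proof}
Trivialize $E$ on $D(1/16)$ by Lemma \ref{frames}. The $\pi_a$ are then holomorphic matrices, and they are bounded by Theorem B. Choose an orthonormal basis $(v_{a,i})_i$ of each fiber $(E_a)_0$, and regard its elements as constant vectors. By the Cauchy estimates, the sections $\pi_a(z)v_{a,i}$ form a frame on a disk $D(2r_0)$, and the change of frame and its inverse are bounded together with their derivatives. In the new frame the $\pi_a$ are constant, and $H^{\pm1}$ are bounded in $C^{1,1/2}$. The Cauchy estimates also bound the $C^j$ norms of $\psi$ and $\mu_e$ by $C$ and $Cdt_e^3$ respectively. Hitchin's equations read
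\[
\square H=(\partial_{\bar z}H)H^{-1}\partial_zH+H\big([\psi,\psi^*]+\mathcal E\big).
\]
Suppose that $H$ is bounded in $C^{j,1/2}$ on a disk, with $j\ge1$. Then so is $X_e=p_e-H^{-1}p_eH$. Interpolating with the $C^0$ bound of Lemma \ref{tree}, we get $|X_e|_{C^j}\le C\exp(-cdt_e^{1/3})$, with constants now depending on $j$. By \eqref{error}, $\mathcal E$ is bounded in $C^j$. So $\square H$ is bounded in $C^{j-1,1/2}$, and the Schauder estimates bound $H$ in $C^{j+1,1/2}$ on any smaller disk. We conclude by induction, using radii that decrease from $2r_0$ to $r_0$.
\end{proof}

\subsection{Proof of Theorem C}
A Higgs field with empty critical set and $\mathrm{Gap}(\phi)\ge d$ lies in $T_n(d,K)$ for every $K\le d/4$, with $\Lambda=f_\sss$ and $\psi=f_\nil$.

\begin{proof}[Proof of part (1)]
If $\kappa=0$, then $f_\nil=0$, so assume $\kappa\ge1$. Apply Proposition \ref{curvature}, with $K=1/4$, to the rescaled disk $D(z,1-|z|)$. Wherever $\ell\ge1$, this gives
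\[
|f_\nil|\le\frac C{1-|z|},\qquad|f_\sss^*-f_\sss^\dagger|\le\frac{Ce^{-c\ell}}{1-|z|}\le\frac C{d^2(1-|z|)^3}.
\]
The first bound settles the case $1\le\ell\le2$, so assume $d\ge2$. Put $r=1-1/d$ and $\rho=r/(r^2-|z|^2)$. On $D(r)$ we have
\[
\ell\ge1,\qquad\rho\ge\frac1{2(1-|z|)},\qquad\square\log\rho=\rho^2,\qquad\square\rho\le2\rho^3.
\]
Let $y=|f_\nil|/\sqrt\kappa$. Inequality \eqref{ness} holds for $f_\nil$ at generic points, and hence everywhere by continuity. Combining it with \eqref{simpson} and \eqref{psicomm}, we find $C_1=C_1(n)$ such that
\[
\square\log y\ge(y-\epsilon)_+^2,\qquad\text{where }\epsilon=\frac{C_1^2\rho^3}{2d^2},
\]
at the points of $D(r)$ where $y\ne0$. Set $w=C_1\rho/d$ and $v=\rho e^w$. Then $\epsilon=\rho w^2/2<v$, and
\[
\square\log v\le\rho^2(1+2w)\le\rho^2(e^w-w^2/2)^2=(v-\epsilon)^2.
\]
Since $v$ tends to infinity at $\partial D(r)$, the maximum principle gives $y\le v$. Where $\ell\ge2$, we have $\rho\le(1-1/\ell)^{-1}(1-|z|^2)^{-1}$ and $w\le2C_1/\ell$, which proves the estimate.

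For sharpness, consider the uniformizing nilpotent harmonic bundle of rank $m$ on $D(1)$. In a unitary frame, the non-zero entries of its Higgs field lie on the subdiagonal and have moduli $\sqrt{j(m-j)}/(1-|z|^2)$. A direct sum of these bundles, with arbitrary constants added to the Higgs fields of the summands, has $|f_\nil|=\sqrt\kappa/(1-|z|^2)$.
\end{proof}

\begin{proof}[Proof of part (2)]
Choose $\epsilon>0$ and $c'$ with $c<c'<2(1-r-\epsilon)$. Let $x\in D(r)$ and $X=\pi_a-\pi_a^*$. By Theorem B, $|X|\le Ce^{-c'd}$ on $D(x,\epsilon)$. Apply Proposition \ref{higher} to the rescaling of this disk, with $K=\epsilon/4$. In the resulting frame, $X$ and the connection form are bounded in every $C^j$, independently of $d$. By interpolation, $|X|_{C^1}\le Ce^{-c'(1-1/j)d}$, which is at most $Ce^{-cd}$ for large $j$. The estimate follows, because $\nabla_{\bar z}\pi_a=0$ and $\nabla_z\pi_a=\nabla_zX$.

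In the example of Remark \ref{example}, $|\nabla_z\pi|\ge\big|\partial_z|X|\big|\ge d\,e^{-2d(1-r)}$ at $z=r$. So the estimate fails for $c=2(1-r)$.
\end{proof}

\section{Asymptotic decoupling}
With the estimates of section 5 in hand, we construct the limit by patching, much as in \cite[section 6]{SS}.

\begin{proof}[Proof of Theorem A, part (1)]
We may treat the components of $\Omega$ one at a time. By a diagonal argument, we pass to a subsequence for which there is $q$ such that $\delta_{k,j}$ is locally uniformly bounded for $j\le q$ and tends to infinity locally uniformly for $j>q$.

Fix a relatively compact coordinate disk $D(1)$ in $\Omega$, and let $K>0$ bound $\delta_{k,j}$ on it for $j\le q$. For large $k$, any two eigenvalues of $f_k(z)$ are either at most $K$ apart or more than $2K$ apart. So the eigenvalues fall into clusters of diameter at most $K$, which vary continuously with $z$. The spectral projections of the clusters are holomorphic, and they are single-valued because the disk is simply connected. Let $\lambda_{k,a}$ be the mean of the $a$-th cluster, which is holomorphic. This exhibits $\phi_k$ as an element of $T_n(d_k,K)$, with $d_k\to\infty$ and with $\psi_k$ traceless on each summand. Two eigenvalues lie in the same cluster exactly when their distance is among the $q$ smallest, so for large $k$ the splittings from different charts agree up to order.

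Cover $\Omega$ by the corresponding disks $D(r_0)$ from Proposition \ref{higher}, and choose a locally finite refinement $\{U_\alpha\}$ whose pairwise intersections are connected or empty. Pass to a diagonal subsequence such that on each $U_\alpha$ the ranks of the summands are eventually constant, and $H_k$ and $\psi_k$ converge smoothly in the frames of Proposition \ref{higher}. By Theorem B, the limit $H_\infty$ is block diagonal. By Proposition \ref{curvature}, $\mathcal E_k\to0$, so $H_\infty$ is a harmonic metric for the limit of $\psi_k\,dz$.

The transition matrices between the frames are holomorphic. They and their inverses are bounded, since $H_k^{\pm1}$ are bounded. They carry blocks to blocks according to permutations. Passing to a further subsequence, we may assume that on each overlap the permutation is eventually constant and the matrices converge in $C^\infty_{\mathrm{loc}}$. The cocycle of permutations defines $\hat\Omega$, and the limiting matrices define $\hat E$. The limiting metrics and Higgs fields glue to a harmonic bundle structure on $\hat E$. Over any compact set, and for large $k$, the forms $\lambda_{k,a}\,dz$ glue to a form $\lambda_k$ on the cover.

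Let $g_{k,\alpha}:E_\infty\to E_k$ be the holomorphic isomorphism over $U_\alpha$ that matches the frames. On overlaps, $g_{k,\beta}^{-1}g_{k,\alpha}$ is block diagonal and tends smoothly to the identity. Take a partition of unity $\chi_\alpha$, and set $g_k=\sum_\alpha\chi_\alpha g_{k,\alpha}$. Then $g_{k,\beta}^{-1}g_k$ also tends smoothly to the identity, so $g_k$ is defined and invertible on open sets $\Omega_k$ that exhaust $\Omega$. Since $g_{k,\beta}^{-1}g_k$ is block diagonal, it commutes with $\Lambda_k$. Hence $g_k^*\phi_k-\varpi_*\lambda_k=g_k^*(\psi_k\,dz)$, and the convergence follows.
\end{proof}

\section{Necessity of normality}
Let $P$ be a monic polynomial of degree at most $n$ whose coefficients are holomorphic near $\overline{D(1)}$. Let $\mathcal H(P)$ be the class of Higgs bundles defined near $\overline{D(1)}$, with characteristic polynomial $P$, equipped with a harmonic metric on $\overline{D(1)}$. This class is non-empty, by Theorem \ref{dirichlet} applied to the companion matrix.

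\begin{defn}
For $r<1$, we say that $P$ is \emph{$(K,r)$-bounded} if every member of $\mathcal H(P)$ satisfies $|F(h)|\le K$ on $D(r)$.
\end{defn}

By taking direct sums, we see that a factor of a $(K,r)$-bounded polynomial is $(K,r)$-bounded. In the next two subsections, constants depend on $n$, $K$, and $r$.

\subsection{Hecke modifications}
\begin{prop}\label{hecke}
There are $\delta\in(0,r/12)$ and $C$ with the following property. Let $P$ be $(K,r)$-bounded and $(E,\phi,h)\in\mathcal H(P)$. Suppose that at some $x\in D(\delta)$ the roots of $P$ are divided into two sets at distance at least $1$, and let $\pi$ be the corresponding spectral projection, defined near $x$. Then $\pi$ extends holomorphically to $D(2\delta)$, and $|\pi|\le C$ there.
\end{prop}

We obtain the image and the kernel of $\pi$ as limits of graph transforms, in the manner of the Schur algorithm.

\begin{proof}
Put $w=z-x$, and let $n_1$ and $n_2$ be the ranks of $\pi$ and $1-\pi$. For $j\ge0$, let $E^j$ be the vector bundle whose sheaf of sections is $\im\pi\oplus w^j\ker\pi$ near $x$, and is that of $E$ away from $x$. It is preserved by $f$, with the same characteristic polynomial, and near $x$ it is preserved by $\pi$. Give $E^j$ the harmonic metric $h_j$ that equals $h$ on $\partial D(1)$. Then $E^j\in\mathcal H(P)$ and $h_0=h$.

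The inclusion of sheaves $T_j:E^{j+1}\to E^j$ intertwines the Higgs fields and is an isometry on the boundary. So $\|T_j\|\le1$ by Lemma \ref{opnorm}. The determinant metrics are flat, so $\log|\det T_j|-n_2\log|w|$ is harmonic on $D(1)$, and the minimum principle gives
\begin{equation}\label{detT}
|\det T_j|\ge|w/2|^{n_2}.
\end{equation}

By hypothesis, $|F(h_j)|\le K$ on $D(r)$ for every $j$. Lemma \ref{frames} provides holomorphic frames of $E^j$ on $D(r/2)\supset D(x,r/4)$ in which $H_j^{\pm1}$ are bounded, uniformly in $j$. Lemma \ref{projbound} bounds $\pi(x)$ on the fiber of $E^j$, also uniformly in $j$. After constant changes of frame, which are bounded and have bounded inverses, we may assume that $\pi(x)=\diag(1_{n_1},0)$ in every frame. The matrix $T_j(x)$ commutes with this projection and vanishes on its kernel. By the Schwarz lemma,
\[
T_j=\begin{pmatrix}a_{11}&wa_{12}\\wa_{21}&wa_{22}\end{pmatrix}
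\]
on $D(x,r/4)$, where the blocks $a_{11},\dots,a_{22}$ are holomorphic and uniformly bounded. By \eqref{detT}, $|\det a_{11}(x)\det a_{22}(x)|\ge c$, so $a_{11}(x)^{-1}$ is uniformly bounded. We can therefore choose $\delta$, independent of $j$ and $x$, such that whenever $|w|<3\delta$ and $\|Z\|\le1/2$, the matrix $a_{11}+wa_{12}Z$ is invertible and
\[
\big\|w(a_{21}+a_{22}Z)(a_{11}+wa_{12}Z)^{-1}\big\|\le1/2.
\]
That is, $T_j$ takes the graph of any map $\C^{n_1}\to\C^{n_2}$ of norm at most $1/2$ isomorphically to another such graph. By induction, on $D(x,3\delta)$,
\[
T_0T_1\cdots T_{j-1}\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}1\\Z_j\end{pmatrix}G_j,
\]
where $Z_j$ and $G_j$ are holomorphic, $\|Z_j\|\le1/2$, and $G_j$ is invertible. Thus the columns of $\binom1{Z_j}$ are sections of $E^j$, which means that $(1-\pi)\binom1{Z_j}$ vanishes to order at least $j$ at $x$. By Montel's theorem, a subsequence of the $Z_j$ converges to some $Z$ on $D(x,3\delta)$. Then $(1-\pi)\binom1Z$ vanishes to infinite order at $x$, so the graph of $Z$ extends $\im\pi$.

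Now exchange the roles of $\pi$ and $1-\pi$, keeping the same frame of $E^0$. We find that $\ker\pi$ extends to $D(x,3\delta)$ as the graph of a holomorphic $Z':\C^{n_2}\to\C^{n_1}$ with $\|Z'\|\le1/2$. The two graphs are uniformly transverse, and $D(x,3\delta)\supset D(2\delta)$. The projection onto the first along the second is the required extension.
\end{proof}

\begin{cor}\label{factor}
If $P$ is $(K,r)$-bounded, then on $D(2\delta)$ it is a product of monic holomorphic polynomials $Q_a$ such that, at every point of $D(\delta)$, the roots of each $Q_a$ form a set of diameter at most $n$.
\end{cor}
\begin{proof}
Fix a member of $\mathcal H(P)$, and consider all the projections on $D(2\delta)$ given by Proposition \ref{hecke}, for all choices of $x$ and of the division of the roots. By analytic continuation, each commutes with $f$. Each is a contour integral of the resolvent of $f$ on some open set, so they commute with one another. Let $E=\bigoplus E_a$ be the splitting into their joint eigenbundles, and let $Q_a$ be the characteristic polynomial of $f|_{E_a}$.

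Suppose that two roots of $Q_a(x)$ are more than $n$ apart, with $x\in D(\delta)$. Since $P(x)$ has at most $n$ roots, these can be divided into two sets at distance at least $1$, with one of the given roots in each set. The corresponding projection is neither $0$ nor $1$ on $E_a$, which is a contradiction.
\end{proof}

\subsection{Separation of clusters}
Corollary \ref{factor} does not yet exclude a sequence such as $\xi^2-e^{kz}$. For that we use companion matrices.

\begin{prop}\label{resultant}
Let $Q_1Q_2$ be $(K,r)$-bounded, where $Q_1$ and $Q_2$ are monic and holomorphic. Suppose that on $D(1)$ the roots of $Q_i$ lie within distance $n$ of their mean $\lambda_i$. Then either $|\lambda_1-\lambda_2|\le2n+1$ on all of $D(\delta)$, or the resultant satisfies $|\Res(Q_1,Q_2)|\ge c$ on all of $D(\delta)$.
\end{prop}
\begin{proof}
Let $n_i=\deg Q_i$ and $m=n_1+n_2$. Take $E=\mathcal O[\xi]/(Q_1Q_2)$, let $f$ be multiplication by $\xi$, and let $s$ be the class of $1$. Let $h$ be the harmonic metric for which $s,fs,\dots,f^{m-1}s$ is a unitary frame on $\partial D(1)$.

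We first bound $|s|$, by a special case of the domination argument of Li-Mochizuki \cite[section 3.3]{LM}. Put $v_j=\log|s\wedge\dots\wedge f^{j-1}s|^2$. These functions vanish on the boundary, and $v_0=v_m=0$ everywhere. By \eqref{subbundle},
\[
\square v_j\ge-\exp(v_{j-1}-2v_j+v_{j+1})\qquad\text{for }0<j<m.
\]
Suppose that the maximum of $v_j+2|z|^2$ over all $j$ and $z$ exceeds $2$. Then it is attained at an interior point and with $0<j<m$. At that point $v_{j\pm1}\le v_j$, so $\square(v_j+2|z|^2)\ge1$, which is impossible. Hence $\log|s|^2\le2$.

Now assume that $|\lambda_1-\lambda_2|>2n+1$ at some point of $D(\delta)$. Proposition \ref{hecke} gives a bounded holomorphic projection $\pi$ on $D(\delta)$. By analytic continuation, it commutes with $f$, and the characteristic polynomials of $f$ on its image and kernel are $Q_1$ and $Q_2$. Let $y\in D(\delta)$. If $|\lambda_1-\lambda_2|(y)>2n+1$, then $|\Res(Q_1,Q_2)|(y)\ge1$. Otherwise, $g=f(y)-\lambda_1(y)$ has bounded eigenvalues and $|[g,g^*]|\le K$, so $\|g\|\le C$ by \eqref{schur}. The reduction map
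\[
\C[\xi]/(Q_1Q_2)\longrightarrow\C[\xi]/(Q_1)\oplus\C[\xi]/(Q_2)
\]
has determinant $\pm\Res(Q_1,Q_2)$ in the bases of powers of $\xi-\lambda_1(y)$. So by the Cayley-Hamilton theorem, at $y$,
\[
\bigwedge_{0\le i<m}g^is=\pm\Res(Q_1,Q_2)\bigwedge_{0\le i<n_1}g^i\pi s\ \wedge\bigwedge_{0\le i<n_2}g^i(1-\pi)s.
\]
The left hand side has norm $e^{v_m/2}=1$, and all the vectors on the right are bounded. Hence $|\Res(Q_1,Q_2)|(y)\ge c$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem A, part (2)]
We assume that the conclusion fails at $p$, and prove that $p\in\Omega$. Take any closed coordinate disk centred at $p$, and identify it with $\overline{D(1)}$. We claim that there are $K$ and $r$ such that all the $P_k$ are $(K,r)$-bounded. If not, there are members of $\mathcal H(P_{k_j})$ whose curvatures at some points $z_j\to p$ tend to infinity. For fixed $k$, Proposition \ref{curvature} with $m=1$ bounds the curvature on $D(1/8)$. So $k_j\to\infty$, and the conclusion holds at $p$, contrary to our assumption.

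By Corollary \ref{factor}, there are factorizations $P_k=\prod_aQ_{k,a}$ on a disk $D(2\delta)$ independent of $k$. Rescale $\overline{D(\delta)}$ to the closed unit disk, which only decreases the distances between roots, and apply the claim to this new disk. Proposition \ref{resultant} then applies to every product $Q_{k,a}Q_{k,b}$ with $a\ne b$. Its conclusion holds on a disk $U'$ about $p$ and with a constant $c$, both independent of $k$.

Given any subsequence, pass to a further one along which the number of factors, their degrees $n_a$, and the alternative in Proposition \ref{resultant} for each pair $(a,b)$ are all constant. Let $\mu_k=\lambda_{k,a}-\lambda_{k,b}$ be the difference of the means. In the first alternative, $\mu_k$ is bounded on $U'$. In the second, the functions $1/\Res(Q_{k,a},Q_{k,b})$ are holomorphic, bounded, and without zeros on $U'$. By the theorems of Montel and Hurwitz, they sub-converge either to $0$ or to a function without zeros. Since
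\[
(|\mu_k|-2n)_+^{n_an_b}\le|\Res(Q_{k,a},Q_{k,b})|\le(|\mu_k|+2n)^{n_an_b},
\]
along a subsequence $\mu_k$ either tends to infinity locally uniformly or is locally uniformly bounded. Each distance between roots of $P_k$ is at most $n$ or is within $2n$ of the corresponding $|\mu_k|$. The same dichotomy therefore holds for each $\delta_{k,j}$, and $p\in\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Suppose that $P_k$ is normal and that the curvatures of some harmonic bundles on $U$ with polynomials $P_{k_j}$ tend to infinity at points of a compact set. The sequence $P_{k_j}$ is normal on $U$, so this contradicts part (1) of Theorem A. The converse is part (2).
\end{proof}

In rank $2$, one global sequence of solutions detects all the points outside $\Omega$.

\begin{prop}\label{ranktwo}
Let $n=2$ and let $S$ be hyperbolic. There are harmonic bundles on $S$ with characteristic polynomials $P_k$ whose curvatures are not uniformly bounded on any neighbourhood of any point of $S-\Omega$.
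\end{prop}
\begin{proof}
Adding a scalar $1$-form to a Higgs field does not affect \eqref{hitchin}, so we may assume $P_k=\xi^2-q_k$. By \cite[section 1.1]{LM} and the references there, the Higgs field $\left(\begin{smallmatrix}0&q_k\\1&0\end{smallmatrix}\right)$ on $\mathcal K^{1/2}\oplus\mathcal K^{-1/2}$ has a harmonic metric, locally of the form $\diag(e^{-u_k},e^{u_k})$, such that $e^{2u_k}|dz|^2$ dominates a fixed multiple of the hyperbolic metric. We have
\[
\square u_k=e^{2u_k}-|q_k|^2e^{-2u_k},\qquad|F(h_k)|=\sqrt2\,|\square u_k|.
\]
Suppose that the curvatures are bounded on a small disk. The $u_k$ are bounded below there, so by Harnack's inequality every subsequence has a further subsequence that is locally uniformly bounded or tends to infinity locally uniformly. The same is then true of $|q_k|^2=e^{2u_k}(e^{2u_k}-\square u_k)$, so the disk lies in $\Omega$.
\end{proof}

\end{document}
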